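# Duality solutions and gradient flows of the one-dimensional aggregation equation: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** James and Vauchelet proved that duality solutions and Wasserstein gradient flows of the one-dimensional aggregation equation coincide for attractive Lipschitz pointy potentials. We give a short proof from the definitions, including existence and uniqueness for both notions. The velocity is discontinuous only at atoms of the solution, and there the quantiles of the solution are already characteristics. This removes the need for the theories of Filippov, Bouchut–James and minimizing movements. The same argument treats nonlinear velocities $a(W'*\rho)$, where it removes a structural assumption on $W$.

## 1. The theorem

### 1.1 Setting and definitions

Let $W:\mathbb R\to\mathbb R$ be even, $M$-Lipschitz and $C^1$ away from $0$. Assume that $W(0)=0$ and that $W-\lambda x^2/2$ is concave for some $\lambda\ge0$. These are assumptions (A0)–(A4) of [JV].

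Put $K=W'$ off $0$ and $K(0)=0$. Since $W$ is even, $K(x)-\lambda x$ is a supergradient of $W-\lambda x^2/2$ at every $x$, including $0$. Hence, for all $x,y$,
$$
W(y)-W(x)\le K(x)(y-x)+\tfrac\lambda2(y-x)^2,\qquad (K(x)-K(y))(x-y)\le\lambda(x-y)^2. \tag{1}
$$

Let $\mathcal P$ be the set of probability measures on $\mathbb R$, and $\mathcal P_k$ the subset with finite $k$-th moment. For $\mu\in\mathcal P$ let $F_\mu(x)=\mu((-\infty,x])$. The quantile function $Q_\mu(z)=\inf\{x:F_\mu(x)\ge z\}$ pushes Lebesgue measure on $(0,1)$ to $\mu$. The Wasserstein distances are $d_k(\mu,\nu)=\|Q_\mu-Q_\nu\|_{L^k(0,1)}$, and $(Q_\mu,Q_\nu)_\#dz$ is the unique optimal plan for $d_2$.

Fix $0<T\le\infty$. A *curve* is a narrowly continuous map $\rho:[0,T)\to\mathcal P$. On $\mathcal P$, the narrow topology agrees with the topology $\sigma(\mathcal M_b,C_0)$ used in [JV]. We write $F_t,Q_t$ for $F_{\rho_t},Q_{\rho_t}$.

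The aggregation equation is
$$
\partial_t\rho+\partial_x(b\rho)=0,\qquad b(t,x)=v_{\rho_t}(x),\qquad v_\mu=K*\mu. \tag{2}
$$
The Borel function $b$ is defined at every point, and $|b|\le M$. There are three notions of solution.

**Weak solutions.** A curve is a *weak solution* if (2) holds in distributions. Equivalently,
$$
\int\phi(t,\cdot)\,d\rho_t-\int\phi(s,\cdot)\,d\rho_s=\int_s^t\!\!\int(\partial_t\phi+b\,\partial_x\phi)\,d\rho_r\,dr \tag{3}
$$
for all $s<t$ and all bounded $C^1$ functions $\phi$ with bounded derivatives. As usual, it suffices to check (3) for time-independent $\phi\in C_c^\infty(\mathbb R)$.

**Duality solutions** ([BJ], [JV, §3]). A *transport solution* on a strip $[s,\tau]\times\mathbb R$ is a Lipschitz function $p$ with $\partial_tp+b\,\partial_xp=0$ a.e. It is *exceptional* if $p(\tau,\cdot)=0$. It is *reversible* if it is locally constant on $\{e\neq0\}$ for every exceptional solution $e$.

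A $\sigma(\mathcal M_b,C_0)$-continuous family $(\mu_t)_{s\le t\le s'}$ of finite signed measures is a *duality solution for $b$* if, for each $\tau\in(s,s']$ and each compactly supported reversible $p$ on $[s,\tau]\times\mathbb R$, the integral $\int p(t,\cdot)\,d\mu_t$ is constant on $[s,\tau]$. The function $b$ is a *universal representative* if every such family has flux $b\mu$, that is,
$$
-\partial_t\,\mu_t((-\infty,x])=b\mu\quad\text{in distributions}. \tag{4}
$$

As in [JV, Theorem 3.7], a *duality solution of* (2) is a curve which is a duality solution for its own velocity $b$ on every $[s,s']\subset(0,T)$, and for which $b$ is a universal representative.

**Gradient flows** ([AGS], [JV, §2]). On $\mathcal P_2$ let $\mathcal W(\mu)=-\frac12\iint W(x-y)\,d\mu\,d\mu$. The subdifferential $\partial\mathcal W(\mu)$ is the set of $\zeta\in L^2(\mu)$ such that
$$
\mathcal W(\nu)-\mathcal W(\mu)\ge\int_0^1\zeta(Q_\mu)(Q_\nu-Q_\mu)\,dz+o(d_2(\mu,\nu)). \tag{5}
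$$
The tangent space $\mathrm{Tan}_\mu$ is the closure of $\{\phi':\phi\in C_c^\infty\}$ in $L^2(\mu)$.

A *gradient flow* is a curve in $AC^2_{loc}((0,T);\mathcal P_2)$ that solves $\partial_t\rho+\partial_x(\xi\rho)=0$ for a Borel field $\xi$ such that $\|\xi_t\|_{L^2(\rho_t)}\in L^2_{loc}$ and, for a.e. $t$, $\xi_t\in\mathrm{Tan}_{\rho_t}$ and $-\xi_t\in\partial\mathcal W(\rho_t)$.

### 1.2 Statement

**Theorem 1.**

**(a)** *A curve is a duality solution of (2) if and only if it is a weak solution. In that case $\rho_\tau=(X_{\tau,0})_\#\rho_0$, where the backward flow $(t,x)\mapsto X_{\tau,t}(x)$ is the unique reversible solution equal to $x$ at time $\tau$.*

**(b)** *A curve with $\rho_0\in\mathcal P_2$ is a gradient flow if and only if it is a weak solution. In that case it is Lipschitz for $d_2$, and*
$$
\mathcal W(\rho_t)+\int_s^t\!\!\int b^2\,d\rho_r\,dr=\mathcal W(\rho_s)\qquad(0\le s\le t<T).
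$$

**(c)** *Every $\rho_0\in\mathcal P$ is the initial value of exactly one weak solution. The solution stays in $\mathcal P_k$ if it starts there. Any two weak solutions satisfy $d_2(\rho_t,\sigma_t)\le e^{\lambda t}d_2(\rho_0,\sigma_0)$.*

*In particular, for $\rho_0\in\mathcal P_2$ the duality solution and the gradient flow exist, are unique, and coincide.*

This contains the equivalence theorem [JV, Theorem 4.1]. It also contains the two theorems to which that statement refers: [JV, Theorem 3.7] and, under (A0)–(A4) in dimension one, [JV, Theorem 2.4].

### 1.3 Earlier proofs and what is new

Carrillo, Di Francesco, Figalli, Laurent and Slepčev [CDFLS] constructed the gradient flow in any dimension. They used minimizing movements and the theory of curves of maximal slope [AGS].

James and Vauchelet [JV] build the duality solution from sticky particles. They apply the Bouchut–James theorems on piecewise continuous coefficients, on weak stability of solutions and fluxes, and on the backward flow. They then obtain the equivalence from a contraction estimate, [AGS, Theorem 8.3.1] and [CDFLS]. Their survey [JV2] uses the same construction.

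Carrillo, James, Lagoutière and Vauchelet [CJLV] identify the gradient flow with a Filippov push-forward in any dimension; see also [DLV]. They use particles, Filippov's theory, Poupaud–Rascle solutions [PR] and the stability theorem of Bianchini and Gloyer [BG]. Recovering the theorem of [JV] this way also requires the one-dimensional identification of those solutions with duality solutions.

**The contribution of this note is a proof that uses none of these results.** Its tools are Arzelà–Ascoli, Prokhorov, Gronwall and the calculus of Lipschitz functions. Two observations shorten the argument.

1. Every weak solution supplies its own characteristics at the discontinuities of $b$. So Peano's argument solves the ordinary equation $\dot\gamma=b(t,\gamma)$ from every starting point (Lemma 2), and duality can be checked directly.
2. On the line the subdifferential is a single vector (Lemma 4), so no theory of minimal selections is needed.

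The equivalence is therefore proved curve by curve, without using existence or uniqueness for (2). These need only be proved for weak solutions, where Euler's method and Gronwall's lemma suffice.

Several ingredients are known, and we reprove them.

- The quantile equation is used in [JV]. Lemma 1 is a one-dimensional superposition principle; compare [GNT, NS, BoJ].
- The description of reversible solutions by a flow is due to [BJ].
- The two variations of $\mathcal W$ in Lemma 4 follow [CDFLS], and the contraction computation is that of [CJLV, DLV].
- Symmetrizing the flux is a device of Delort and Schochet, used for this equation in [CJLV]. For Euler's method with nonlocal velocities, see [PiR].

Sections 2–4 prove Theorem 1. Section 5 is a supplement that proves the nonlinear theorems of [JV], one of them under weaker assumptions.

We use the following elementary fact twice.

**(L)** *Two Lipschitz functions of one variable have the same derivative a.e. on the set where they agree.*

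## 2. Weak solutions and duality solutions

A *characteristic* is a Lipschitz function $\gamma$ with $\dot\gamma(t)=b(t,\gamma(t))$ for a.e. $t$. In Lemmas 1–3, $\rho$ is a weak solution.

**Lemma 1.** *The function $t\mapsto Q_t(z)$ is $M$-Lipschitz for every $z$, and is a characteristic for a.e. $z$.*

*Proof.* We use only (3) and $|b|\le M$. For $\psi$ a smooth nondecreasing step, (3) shows that $\int\psi(x-Mt)\,d\rho_t$ is nonincreasing in $t$ and $\int\psi(x+Mt)\,d\rho_t$ is nondecreasing. Letting $\psi$ tend to the indicator of a half-line gives
$$
F_t(x-M(t-s))\le F_s(x)\le F_t(x+M(t-s))\qquad(s<t).
$$
Hence $|Q_t-Q_s|\le M(t-s)$.

By Fubini, for a.e. $t$ the function $g(z)=\dot Q_t(z)-b(t,Q_t(z))$ is defined for a.e. $z$. Differentiating $\int\phi\,d\rho_t=\int\phi(Q_t)\,dz$ and comparing with (3) gives $\int\phi'(Q_t)\,g\,dz=0$ for a.e. $t$. Let $\phi'$ run through a countable uniformly dense subset of $C_c(\mathbb R)$. We get $(Q_t)_\#(g\,dz)=0$ for a.e. $t>0$.

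Fix such a $t$. Then $\Gamma(z)=\int_0^zg$ vanishes at $F_t(x-)$ and at $F_t(x)$, for every $x$. Between these two points $Q_t=x$, and $g$ is constant where it is defined. Indeed, if $z<z'$ lie there, the nonnegative function $r\mapsto Q_r(z')-Q_r(z)$ vanishes at $r=t$, so $\dot Q_t(z')=\dot Q_t(z)$.

Thus $\Gamma$ is affine, hence zero, on each $[F_t(x-),F_t(x)]$. These sets cover $(0,1)$, so $g=0$ a.e. Fubini finishes the proof. ∎

Since $b(t,x)=\int_0^1K(x-Q_t(z))\,dz$, inequality (1) and dominated convergence give:

- **(V1)** $(b(t,x)-b(t,y))(x-y)\le\lambda(x-y)^2$ for all $t,x,y$.
- **(V2)** $b$ is jointly continuous at every $(t,x)$ such that $x$ is not an atom of $\rho_t$. In particular, $b$ is continuous a.e.

The rest of this section uses nothing else about $b$.

**Lemma 2.** *Exactly one forward characteristic $t\mapsto X_{t,s}(x)$ starts from each point $(s,x)$, and $\rho_t=(X_{t,s})_\#\rho_s$. For Lipschitz $\varphi$, the function $(t,x)\mapsto\varphi(X_{\tau,t}(x))$ is a transport solution on $[0,\tau]\times\mathbb R$.*

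*Proof.* The Euler polygons $\gamma_n$ for $b$ with step $1/n$, starting at $(s,x)$, are $M$-Lipschitz. Along a subsequence, $\gamma_n\to\gamma$ locally uniformly and $\dot\gamma_n\to\dot\gamma$ weak-star in $L^\infty$.

By Lemma 1, choose a countable dense set $Z\subset(0,1)$ such that $t\mapsto Q_t(z)$ is a characteristic for each $z\in Z$. Put
$$
E=\bigcup_{z\in Z}\{t:\gamma(t)=Q_t(z)\}.
$$
By (L), $\dot\gamma=b(t,\gamma)$ a.e. on $E$. If $t\notin E$, then $\gamma(t)$ is not an atom of $\rho_t$, because an atom is the value of $Q_t$ on a whole interval. By (V2), $\dot\gamma_n(t)\to b(t,\gamma(t))$ boundedly for a.e. such $t$. So $\dot\gamma=b(t,\gamma)$ a.e. off $E$ as well.

By (V1) and Gronwall, any two characteristics satisfy
$$
|\gamma(t)-\tilde\gamma(t)|\le e^{\lambda(t-s)}|\gamma(s)-\tilde\gamma(s)|\qquad(s\le t).
$$
This gives uniqueness. Hence $X_{\tau,t}\circ X_{t,s}=X_{\tau,s}$, each $X_{t,s}$ is nondecreasing, and $Q_t=X_{t,s}\circ Q_s$ a.e. The last identity gives the push-forward formula.

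The same estimate, with the composition rule and $|X_{t,s}(x)-x|\le M(t-s)$, shows that $\varphi(X_{\tau,t}(x))$ is Lipschitz in $(t,x)$. This function is constant along characteristics. At a.e. $(t,x)$ it is differentiable and $b$ is continuous. The characteristic leaving such a point has right derivative $b(t,x)$, so the chain rule gives the transport equation there. ∎

**Lemma 3.** *Put $Y(t,x)=X_{\tau,t}(x)$. The reversible solutions on $[s,\tau]\times\mathbb R$ are exactly the functions $\varphi\circ Y$ with $\varphi$ Lipschitz.*

*Proof.* Let $p$ be reversible and $\varphi=p(\tau,\cdot)$. Then $e=p-\varphi\circ Y$ is exceptional, so $p$ is locally constant on $\{e\ne0\}$. Along a characteristic $\gamma$, the Lipschitz function $f(t)=e(t,\gamma(t))$ is therefore locally constant wherever it is nonzero. So $(f^2)'=0$ a.e., and $f(\tau)=0$ gives $f\equiv0$. A characteristic starts from every point, so $p=\varphi\circ Y$.

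Conversely, let $e$ be any exceptional solution. It suffices to show that $Y$ is locally constant on $\{e\ne0\}$. The truncation $q=\max(-n,\min(Y,n))$ is a transport solution. It satisfies $\partial_xq\ge0$ and equals $\pm n$ for large $\pm x$. Integration by parts gives, for $s\le t\le\tau$,
$$
\Big[\int e^2\,\partial_xq\,dx\Big]_t^\tau=\int_t^\tau\!\!\int\big(\partial_t(e^2)\,\partial_xq-\partial_x(e^2)\,\partial_tq\big)\,dx\,dr .
$$
This identity passes from smooth to Lipschitz functions by mollification. Use dominated convergence on the right, and weak-star convergence of $\partial_xq$ at each fixed time on the left.

The right side vanishes because $e$ and $q$ solve the same transport equation. Since $e(\tau,\cdot)=0$, we get $\int e^2\partial_xq\,dx=0$ at every time. So $\partial_xq=0$ and $\partial_tq=-b\,\partial_xq=0$ a.e. on the relatively open set $\{e\ne0\}$. Thus $q$ is locally constant there for every $n$, and so is $Y$. ∎

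**Proof of Theorem 1(a).** A duality solution of (2) is a weak solution: differentiate (4) in $x$, with $\mu=\rho$.

Conversely, let $\rho$ be a weak solution. By Lemma 3, a family $\mu$ starting at time $s$ is a duality solution for $b$ exactly when
$$
\int\varphi\circ X_{\tau,t}\,d\mu_t=\int\varphi\,d\mu_\tau
$$
for all $s\le t\le\tau$ and all compactly supported Lipschitz $\varphi$. By the composition rule, this says that $\mu_t=(X_{t,s})_\#\mu_s$ for all $t$. By Lemma 2, $\rho$ is such a family.

Every characteristic $\gamma$ satisfies
$$
-\partial_t\mathbf 1_{\{\gamma(t)\le x\}}=\dot\gamma(t)\,\delta_{\gamma(t)}=b\,\delta_{\gamma(t)}.
$$
Take $\gamma(t)=X_{t,s}(y)$ and integrate against $\mu_s(dy)$. This gives (4) for every duality solution $\mu$, so $b$ is a universal representative. Finally, Lemma 3 shows that $Y$ is the unique reversible solution with final value $x$. ∎

## 3. Weak solutions and gradient flows

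For a function $h$ on $(0,1)$, write $\Delta h(z,z')=h(z)-h(z')$. Then $\iint(\Delta h)^2\le2\|h\|_2^2$ and $\mathcal W(\mu)=-\frac12\iint W(\Delta Q_\mu)$. Since $K$ is odd,
$$
\int_0^1v_\mu(Q_\mu)\,h\,dz=\frac12\iint K(\Delta Q_\mu)\,\Delta h\,dz\,dz'\qquad(h\in L^1). \tag{6}
$$

**Lemma 4.** *For $\mu\in\mathcal P_2$, we have $\partial\mathcal W(\mu)=\{-v_\mu\}$ and $\mathrm{Tan}_\mu=L^2(\mu)$.*

*Proof.* Write $Q=Q_\mu$ and $h=Q_\nu-Q$. By (1) and (6),
$$
\mathcal W(\nu)-\mathcal W(\mu)\ge-\int_0^1v_\mu(Q)\,h\,dz-\frac\lambda2\|h\|_2^2 .
$$
So $-v_\mu\in\partial\mathcal W(\mu)$.

Now let $\zeta\in\partial\mathcal W(\mu)$ and $\psi\in C_c^\infty$. For small $|\varepsilon|$, the function $Q+\varepsilon\psi(Q)$ is the quantile function of a measure $\mu_\varepsilon$. Wherever $\Delta Q=0$ we also have $\Delta(\psi\circ Q)=0$, so the kink of $W$ plays no role. Dominated convergence and (6) give
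$$
\mathcal W(\mu_\varepsilon)-\mathcal W(\mu)=-\varepsilon\int v_\mu\psi\,d\mu+o(\varepsilon).
$$
Comparing with (5) for both signs of $\varepsilon$ yields $\int(\zeta+v_\mu)\psi\,d\mu=0$. As $C_c^\infty$ is dense in $L^2(\mu)$, we get $\zeta=-v_\mu$.

Finally, fix $\chi\in C_c^\infty$ with $\int\chi\,dx=\int\psi\,dx$. The functions $\psi-\frac1n\chi(\cdot/n)$ have integral zero, so they are derivatives of test functions. They converge uniformly to $\psi$. Hence $\mathrm{Tan}_\mu=L^2(\mu)$. ∎

**Proof of Theorem 1(b).** By Lemma 4, the field $\xi$ of a gradient flow satisfies $\xi\rho=b\rho$. So a gradient flow is a weak solution. Conversely, by Lemma 1 a weak solution starting in $\mathcal P_2$ is a Lipschitz curve in $\mathcal P_2$. By Lemma 4 it is a gradient flow with $\xi=b$.

For each $(z,z')$ and a.e. $t$,
$$
\frac d{dt}W(\Delta Q_t)=K(\Delta Q_t)\,\Delta\dot Q_t .
$$
Where $\Delta Q_t\neq0$ this is the chain rule. Where $\Delta Q_t=0$ both sides vanish a.e., by (L). Integrate in $z,z',t$ and use (6) with $h=\dot Q_t=b(t,Q_t)$. This is the energy identity. ∎

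## 4. Existence and uniqueness

**Proof of Theorem 1(c).** Moments stay finite because $|Q_t-Q_0|\le Mt$.

*Uniqueness.* Let $\rho,\sigma$ be weak solutions with quantile functions $Q_t,R_t$, and put $h_t=Q_t-R_t$. We may assume $h_0\in L^2$, which includes the case $\rho_0=\sigma_0$. By Lemma 1, (6) and (1), for a.e. $t$,
$$
\frac d{dt}\|h_t\|_2^2=\iint\big(K(\Delta Q_t)-K(\Delta R_t)\big)\Delta h_t\le\lambda\iint(\Delta h_t)^2\le2\lambda\|h_t\|_2^2 .
$$
Gronwall's lemma gives the stated estimate, and uniqueness follows.

*Existence.* For $\phi\in C_c^\infty$, the functional
$$
\Phi(\mu)=\int\phi'\,v_\mu\,d\mu=\frac12\iint(\phi'(x)-\phi'(y))K(x-y)\,d\mu\,d\mu
$$
is bounded and narrowly continuous, because the last integrand is bounded and continuous on $\mathbb R^2$.

Put $[t]=\lfloor nt\rfloor/n$. Euler's method defines functions $U^n_t$ on $(0,1)$, step by step, by
$$
U^n_0=Q_{\rho_0},\qquad \dot U^n_t=v_{\rho^n_{[t]}}(U^n_{[t]}),\qquad\rho^n_t=(U^n_t)_\#dz .
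$$
Since $|\dot U^n|\le M$, the curves $\rho^n$ are tight at each time and equicontinuous for the bounded Lipschitz metric. By Prokhorov and Arzelà–Ascoli, a subsequence converges to a curve $\rho$, locally uniformly in time.

Differentiating $\phi(U^n_t)$ and using $|U^n_t-U^n_{[t]}|\le M/n$ gives
$$
\int\phi\,d\rho^n_t-\int\phi\,d\rho_0=\int_0^t\Phi(\rho^n_{[r]})\,dr+O(t/n).
$$
Letting $n\to\infty$ shows that $\rho$ is a weak solution. ∎

This completes the proof of Theorem 1.

## 5. Supplement: nonlinear velocities

Let $a:\mathbb R\to\mathbb R$ be nondecreasing and $\alpha$-Lipschitz, with antiderivative $A$. Put $c=K(0-)=-K(0+)\in[0,M]$. For $|\theta|\le1$, let $K_\theta$ equal $K$ off $0$, with $K_\theta(0)=\theta c$. Each function $K_\theta(x)-\lambda x$ is nonincreasing. In (2), redefine
$$
v_\mu(x)=\frac12\int_{-1}^1a\big(K_\theta*\mu(x)\big)\,d\theta. \tag{7}
$$
With $u=K*\mu$, this is the mean of $a$ over $[u(x+),u(x-)]$. It is the velocity of [JV, §3.3], and it equals $K*\mu$ when $a=\mathrm{id}$.

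**Theorem 2.** *Let $W$ be as in §1.1 and let $v_\mu$ be given by (7).*

**(a)** *Theorem 1(a) holds. Every $\rho_0\in\mathcal P$ is the initial value of exactly one weak solution, which stays in $\mathcal P_k$ if it starts there. Any two weak solutions satisfy*
$$
d_\infty(\rho_t,\sigma_t)\le e^{2\alpha\lambda t}d_\infty(\rho_0,\sigma_0).
$$

**(b)** *If $W=-|x|/2$, then Theorem 1(b) holds for the energy $\mathcal W(\mu)=-\int x\,v_\mu\,d\mu$. Moreover, $u=\frac12-F_t(x)$ is the entropy solution of $\partial_tu+\partial_xA(u)=0$ with initial value $W'*\rho_0$.*

Part (b) is [JV, Theorem 5.7]; for $a=\mathrm{id}$ see also [BCDP].

Part (a) contains [JV, Theorem 3.10]. That theorem assumes in addition that $W''=-\delta_0+w$ with $w$ bounded and Lipschitz, and prescribes the flux $J=-\partial_xA(u)+a(u)\,w*\mu$. In that case $\partial_xu=w*\mu-\mu$. Vol'pert's chain rule for BV functions, $\partial_xA(u)=v_\mu\,\partial_xu$ [AFP, §3.10], then gives $J=v_\mu\mu$. We use the chain rule only to match the two formulations.

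The nonlinear case for general pointy potentials is not covered in [JV] or [JV2]. To our knowledge, (a) is new in this generality.

*Proof of (a).* The velocity (7) is bounded, so Lemma 1 holds with a different Lipschitz constant. As before, (V2) holds, and (V1) holds with $\alpha\lambda$ in place of $\lambda$. So Section 2 applies unchanged, and moments stay finite.

*Existence.* The function $G=K+c\,\mathrm{sgn}$ is bounded and continuous. We have $K_\theta*\mu(x)=G*\mu(x)+c(1-2z)$, where $z$ runs affinely over $[F_\mu(x-),F_\mu(x)]$ as $\theta$ runs over $[-1,1]$. Therefore
$$
v_\mu\circ Q_\mu=\bar g_\mu,\qquad g_\mu(z)=a\Big(c(1-2z)+\int_0^1G\big(\Delta Q_\mu(z,z')\big)\,dz'\Big), \tag{8}
$$
where the bar denotes averaging over each maximal interval on which $Q_\mu$ is constant. Hence
$$
\Phi(\mu)=\int\phi'v_\mu\,d\mu=\int_0^1\phi'(Q_\mu)\,g_\mu\,dz.
$$
This is narrowly continuous, since narrow convergence implies a.e. convergence of quantile functions. The existence proof of Section 4 applies.

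*Uniqueness.* Let $h_t=Q_t-R_t$ as in Section 4, put $D(t)=\|h_t\|_\infty$, and assume $D(0)<\infty$. For $0<m<1$ define
$$
S_m(t)=\max_{|B|=m}\frac1m\int_Bh_t\,dz .
$$
The maximum is attained on a set $B$ of highest values, meaning that $\Delta h_t\ge0$ on $B\times B^c$. The function $S_m$ is Lipschitz, and $r\mapsto\frac1m\int_Bh_r$ touches it from below at $r=t$. So $S_m'(t)=\frac1m\int_B\dot h_t$ for a.e. $t$.

For $z\in B$, the difference $K_\theta(\Delta Q_t)-K_\theta(\Delta R_t)$ is at most $\lambda\Delta h_t\le2\lambda D(t)$ when $z'\notin B$. It is at most $2M$ when $z'\in B$. Integrating in $z'$, and using (7) and Lemma 1, gives
$$
S_m'(t)\le2\alpha\big(\lambda D(t)+Mm\big).
$$
Integrate in time and let $m\to0$, so that $S_m(t)\to\operatorname{ess\,sup}h_t$. Then exchange $\rho$ and $\sigma$. We obtain $D(t)\le D(0)+2\alpha\lambda\int_0^tD$, and Gronwall's lemma concludes. ∎

*Proof of (b).* Here $G=0$, so $g_\mu(z)=g(z)=a(\frac12-z)$ is nonincreasing and independent of $\mu$. Apply Chebyshev's integral inequality on each interval where $Q_\mu$ is constant. It gives
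$$
\int_0^1(g-\bar g_\mu)\,f\,dz\le0 \tag{9}
$$
for every $f\in L^1$ that is nondecreasing on each such interval. Equality holds if $f$ is constant on each of them.

By (8) and the equality case, $\mathcal W(\mu)=-\int gQ_\mu\,dz$. Taking $f=Q_\nu-Q_\mu$ in (9) gives
$$
\mathcal W(\nu)-\mathcal W(\mu)\ge-\int_0^1v_\mu(Q_\mu)(Q_\nu-Q_\mu)\,dz,
$$
with equality for the measures $\mu_\varepsilon$ of Lemma 4. So $\partial\mathcal W(\mu)=\{-v_\mu\}$, and the equivalence follows as in Section 3. The energy identity follows from
$$
\frac d{dt}\mathcal W(\rho_t)=-\int g\,\bar g_{\rho_t}\,dz=-\int\bar g_{\rho_t}^{\,2}\,dz.
$$

Finally, let $\eta\in C^1$ be convex and let $\beta'=\eta'a$. We have
$$
\eta(u)=\eta(\tfrac12)-\int_0^1\eta'(\tfrac12-z)\,\mathbf 1_{\{Q_t(z)\le x\}}\,dz,
$$
and the same formula holds for $\beta$. Since $\dot Q_t=\bar g_{\rho_t}$,
$$
\partial_t\eta(u)+\partial_x\beta(u)=\int_0^1\eta'(\tfrac12-z)\,(\bar g_{\rho_t}-g)\,\delta_{Q_t(z)}\,dz .
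$$
Tested against $\psi\ge0$, this is nonpositive by (9) with $f=-\eta'(\frac12-z)\,\psi(t,Q_t(z))$. These are the entropy inequalities, and $\eta(u)=\pm u$ gives the equation. The initial value is attained because $\|u(t)-u(0)\|_{L^1}=d_1(\rho_t,\rho_0)=O(t)$. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[BCDP] G. A. Bonaschi, J. A. Carrillo, M. Di Francesco, M. A. Peletier, Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D, *ESAIM Control Optim. Calc. Var.* 21 (2015).

[BG] S. Bianchini, M. Gloyer, An estimate on the flow generated by monotone operators, *Comm. Partial Differential Equations* 36 (2011).

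[BJ] F. Bouchut, F. James, One-dimensional transport equations with discontinuous coefficients, *Nonlinear Anal.* 32 (1998).

[BoJ] C. Boubel, N. Juillet, On absolutely continuous curves in the Wasserstein space over $\mathbb R$ and their representation by an optimal Markov process, arXiv:2105.02495.

[CDFLS] J. A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slepčev, Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations, *Duke Math. J.* 156 (2011).

[CJLV] J. A. Carrillo, F. James, F. Lagoutière, N. Vauchelet, The Filippov characteristic flow for the aggregation equation with mildly singular potentials, *J. Differential Equations* 260 (2016); arXiv:1409.2811.

[DLV] F. Delarue, F. Lagoutière, N. Vauchelet, Convergence analysis of upwind type schemes for the aggregation equation with pointy potential, *Ann. H. Lebesgue* 3 (2020); arXiv:1709.09416.

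[GNT] W. Gangbo, T. Nguyen, A. Tudorascu, Euler–Poisson systems as action-minimizing paths in the Wasserstein space, *Arch. Ration. Mech. Anal.* 192 (2009).

[JV] F. James, N. Vauchelet, Equivalence between duality and gradient flow solutions for one-dimensional aggregation equations, *Discrete Contin. Dyn. Syst.* 36 (2016); arXiv:1303.5836.

[JV2] F. James, N. Vauchelet, One-dimensional aggregation equation after blow up: existence, uniqueness and numerical simulation, arXiv:1512.08402.

[NS] L. Natile, G. Savaré, A Wasserstein approach to the one-dimensional sticky particle system, *SIAM J. Math. Anal.* 41 (2009); arXiv:0902.4373.

[PiR] B. Piccoli, F. Rossi, Transport equation with nonlocal velocity in Wasserstein spaces: convergence of numerical schemes, arXiv:1106.2555.

[PR] F. Poupaud, M. Rascle, Measure solutions to the linear multi-dimensional transport equation with non-smooth coefficients, *Comm. Partial Differential Equations* 22 (1997).
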